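\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CU}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Measurable equidecompositions without augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabowski, M\'ath\'e and Pikhurko determined which sets are measurably
equidecomposable to a given domain of expansion of a measure-preserving action.
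They deduced that, in $\R^n$ with $n\ge3$, bounded measurable sets with
non-empty interior and equal volume are measurably equidecomposable. We give
short proofs of both theorems in full generality. The pieces come from an
ascending auction, one weak limit, and rounding at the level $1/2$. Expansion
in $\R^n$ follows from the spectral gap on the sphere by composing two
spherical averages.
\end{abstract}

\section{Introduction}

This paper contains a simpler proof of the criterion of Grabowski, M\'ath\'e
and Pikhurko~\cite{GMP} for the existence of an equidecomposition with
measurable pieces. We begin with its principal application, which we also
reprove.

\subsection{Euclidean space $\R^n$}

An \emph{equidecomposition} of $A\subseteq\R^n$ to $B\subseteq\R^n$ consists of
a finite partition of $A$ and one orientation-preserving isometry for each
piece, such that the moved pieces partition $B$. It is \emph{measurable} if its
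pieces are Lebesgue measurable. When the pieces are arbitrary, volume is no
obstruction.

\begin{theorem}[Banach and Tarski~\cite{BT}]\label{th:BT}
Let $n\ge3$. If $A,B\subseteq\R^n$ are bounded and each contains a ball, then
$A$ is equidecomposable to $B$.
\end{theorem}

In the plane, Laczkovich~\cite{L90} equidecomposed a disk to a square. This was
later done with measurable pieces~\cite{GMP17} and with Borel
pieces~\cite{MU}. These three papers need the sets to have small boundaries.
The next theorem has no such hypothesis. Write $\CU$ for the family of bounded
sets $A\subseteq\R^n$ such that some finite union of images of $A$ under
orientation-preserving isometries has non-empty interior.

\begin{theorem}[{\cite[Theorem 1.2]{GMP}}]\label{th:Rn}
Suppose that $n\ge3$ and that $A\in\CU$ is measurable. The subsets of $\R^n$
that are measurably equidecomposable to $A$ are exactly the measurable members
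of $\CU$ whose measure equals that of $A$.
\end{theorem}

\subsection{The general criterion}

We work in the following setting.

\begin{assumption}\label{as}
A group $\Gamma$ acts on a Polish space $\Omega$ by Borel automorphisms that
preserve a $\sigma$-finite Borel measure $\mu$.
\end{assumption}

\emph{Measurable} refers to the completion of $\mu$. Equidecompositions are
defined as above, with elements of $\Gamma$ in place of isometries. Two
measurable sets are \emph{essentially Borel equidecomposable} if, after
deleting a null set from each, they have an equidecomposition with Borel
pieces. For $T\subseteq\Gamma$ and $U\subseteq\Omega$, put
$T.U:=\{\gamma.x:\gamma\in T,\ x\in U\}$. A set $A$ \emph{covers} $B$ if
$B\subseteq T.A$ for some finite $T$, and \emph{essentially covers} $B$ if such
an inclusion holds up to a null set.

Let $A$ be measurable with $0<\mu(A)<\infty$. A finite set $R\subseteq\Gamma$
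is \emph{$\eta$-expanding} for $A$ if
\begin{equation}\label{eq:exp}
\mu(R.U\cap A)\ge\min\bigl((1-\eta)\,\mu(A),\ \mu(U)/\eta\bigr)
\quad\text{for all measurable }U\subseteq A.
\end{equation}
If there is such a set for each $\eta>0$, then $A$ is a \emph{domain of
expansion}.

\begin{theorem}[{\cite[Theorem 1.6]{GMP}}]\label{th:main}
Under Assumption~\ref{as}, let $A$ be a domain of expansion and let
$B\subseteq\Omega$.
\begin{enumerate}[(i),nosep]
\item The sets $A$ and $B$ are essentially Borel equidecomposable if and only
if $B$ is measurable, $\mu(B)=\mu(A)$, and each of the two sets essentially
covers the other.
\item They are measurably equidecomposable if and only if $B$ is measurable,
$\mu(B)=\mu(A)$, and they are equidecomposable with arbitrary pieces.
\end{enumerate}
\end{theorem}

We derive this from a measurable form of Hall's theorem, in which the surplus
$\Phi(u)-u$ may tend to zero arbitrarily fast at $0$ and $1$.

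\begin{theorem}\label{th:Hall}
Under Assumption~\ref{as}, let $A,B\subseteq\Omega$ be Borel sets of measure
$1$ and let $S\subseteq\Gamma$ be finite. Let $\Phi\colon[0,1]\to[0,1]$ be
continuous, with $\Phi(u)>u$ for $0<u<1$. Suppose that
\begin{equation}\label{eq:Hall}
\mu(S.U\cap B)\ge\Phi(\mu(U))\quad\text{for all Borel }U\subseteq A.
\end{equation}
Then $A$ and $B$ are essentially Borel equidecomposable, using only elements
of $S$.
\end{theorem}

\subsection{Connections to earlier work}

The proof of Theorem~\ref{th:main} in~\cite{GMP} rests on the matching theorem
of Lyons and Nazarov~\cite{LN}. There, Borel colourings~\cite{KST} are used to
select disjoint augmenting paths, and this yields matchings with no short
augmenting path~\cite{EL}. One then grows alternating paths from both sides to
prove that the unmatched measure decays exponentially, bounds the difference
between consecutive matchings, and applies the Borel--Cantelli Lemma. The later
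treatments known to us also proceed by augmentation; see~\cite{P,GV} and the
extension to matroids in~\cite{BIS}. The randomised construction of Bernshteyn,
Bowen and Weilacher~\cite{BBW} is for unbalanced graphs, whereas our two sides
have equal measure.

Our proof uses no paths, colourings, uniformisation theorems or rates of
convergence. Its only tool beyond basic integration is weak compactness in
$L^2$. It adapts two ideas from the theory of finite matching markets. The
first is the ascending auction~\cite{CK,DGS,Be}, a relative of the
Gale--Shapley algorithm~\cite{GS}. The second is due to Teo and
Sethuraman~\cite{TS}, who round a fractional stable matching by laying out its
weights as subintervals of $(0,1]$ and cutting at a common level. This rounding
is pointwise, so it preserves measurability. Expansion is needed only to keep
the prices from spreading out. For a different rounding of fractional
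matchings, in hyperfinite graphings, see~\cite{BKS}.

For Theorem~\ref{th:Rn} one also needs to know that the measurable members of
$\CU$ are domains of expansion. In~\cite{GMP} this is deduced from results on
invariant means and local spectral gap~\cite{M82,BISG,BI}. It is also proved
there from the spectral gap on the sphere, using foliations, ``diffusers'' and
induction on $n$. We too start from the sphere, but then need only one explicit
kernel and the usual expander mixing estimate. The kernel comes from spherical
averages about two centres. Slutsky~\cite{Sl} has combined such averages with
the spectral gap in his solution of the Borel Ruziewicz problem.

\subsection{Organisation of the paper}

Section~\ref{se:aux} states the classical results that we quote. They are
needed only for Theorem~\ref{th:Rn}. Theorems~\ref{th:Hall} and~\ref{th:main}
are proved in Section~\ref{se:main}, and Theorem~\ref{th:Rn} in
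Section~\ref{se:Rn}. Section~\ref{se:end} comments on other spaces and on
graphings.

\section{Notation and auxiliary results}\label{se:aux}

Let $\N:=\{0,1,\dots\}$. A set $T\subseteq\Gamma$ is \emph{symmetric} if
$T^{-1}=T$. If $T$ is finite and symmetric and $W,C$ are measurable, then
\begin{equation}\label{eq:pig}
W\subseteq T.C\ \text{ a.e.}\quad\Longrightarrow\quad
\mu(T.W\cap C)\ge\mu(W)/|T|.
\end{equation}
Indeed, some $\gamma\in T$ has $\mu(W\cap\gamma.C)\ge\mu(W)/|T|$, and we apply
$\gamma^{-1}$. The same holds for counting measure.

For a finite multiset $Q$ of group elements, let
$(M_Qf)(x):=|Q|^{-1}\sum_{\gamma\in Q}f(\gamma^{-1}.x)$. Then
$M_QM_{Q'}=M_{QQ'}$, where products are counted with multiplicity.

\begin{theorem}[Margulis~\cite{M80}, Sullivan~\cite{Su},
Drinfel'd~\cite{D}]\label{th:gap}
For each $n\ge3$ there are a finite set $Q\subseteq\mathrm{SO}(n)$ and
$\lambda<1$ such that $\|M_Qf\|_2\le\lambda\|f\|_2$ for all
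$f\in L^2(\mathbb S^{n-1})$ with mean zero.
\end{theorem}

Besides Theorems~\ref{th:BT} and~\ref{th:gap}, we quote two textbook facts.
\emph{Hall's theorem}~\cite{H} says that a family of finite sets has distinct
representatives if, for each $m\in\N$, any $m$ of the sets have at least $m$
elements in their union. The \emph{Banach--Schr\"oder--Bernstein
theorem}~\cite[Theorem~3.6]{TW} says that two sets are equidecomposable if each
is equidecomposable to a subset of the other.

\section{Proof of Theorem~\ref{th:main}}\label{se:main}

\subsection{The auction}

Let $A,B,S,\Phi$ be as in Theorem~\ref{th:Hall}. Put $d:=|S|$ and list the
elements of $S$ as a $d$-periodic sequence $(s_k)_{k\in\Z}$.

We define \emph{prices} $p_i\colon A\to\N$ for $i\in\N$, starting with
$p_0:=0$. In round $i$, each $x\in A$ offers the price $k=p_i(x)$ to the point
$s_k.x$. We say that $x$ \emph{wins} the round if $s_k.x$ lies in $B$ and
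receives no higher offer in this round. Set
\[
p_{i+1}(x):=\begin{cases}
p_i(x),&\text{if $x$ wins round $i$},\\
p_i(x)+1,&\text{otherwise}.
\end{cases}
\]
There are no ties, because only $s_k^{-1}.y$ can offer the price $k$ to $y$.
For $k\in\Z$, let
\[
A_{i,k}:=\{x\in A:p_i(x)\ge k\},\qquad
B_{i,k}:=B\cap\bigcup_{j\ge k}s_j.\{p_i=j\}.
\]
Thus $B_{i,k}$ consists of the points of $B$ that are offered at least $k$ in
round $i$. The winners with price $k$ form the set
$\{p_i=k\}\cap s_k^{-1}.(B\setminus B_{i,k+1})$, so all these objects are Borel
by induction on $i$.

\begin{lemma}\label{lm:auction}
For all $i,k\in\N$, we have
\begin{gather}
B_{i,k}\setminus B_{i,k+1}\ \subseteq\ s_k.(A_{i,k}\setminus A_{i,k+1}),
\label{eq:1}\\
s_k.A_{i,k}\cap B\ \subseteq\ B_{i,k},\label{eq:2}\\
\Phi(\mu(A_{i,k+d}))\ \le\ \mu(B_{i,k})\ \le\ \mu(A_{i,k}).\label{eq:3}
\end{gather}
\end{lemma}

\begin{proof}
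The definition of $B_{i,k}$ gives \eqref{eq:1} and the second inequality
in~\eqref{eq:3}. If $p_i(x)\ge k$, then $x$ offered $k$ to $s_k.x$ in round $i$
or earlier. The highest offer to a point of $B$ never drops, since the winner
repeats it. This proves~\eqref{eq:2}. Applying \eqref{eq:2} to
$k,\dots,k+d-1$, we get $S.A_{i,k+d}\cap B\subseteq B_{i,k}$. Now
\eqref{eq:Hall} gives the first inequality in~\eqref{eq:3}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Hall}}

It suffices to find Borel sets $P_k$, $k\in\Z$, such that, up to null sets, the
$P_k$ partition $A$ and the $s_k.P_k$ partition $B$. We can then delete a Borel
null set from each $P_k$ and merge the pieces whose indices agree modulo $d$.
Let $A_\infty:=\{x\in A:p_i(x)\to\infty\}$.

\medskip\noindent\textbf{Case 1.} Suppose that $\mu(A_\infty)=0$.

Let $P_k:=\{x\in A:\lim_ip_i(x)=k\}$. Each point of $P_k$ wins every
sufficiently late round. Hence the sets $s_k.P_k$ are disjoint subsets of $B$.
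Their total measure is $1$, as required.

\medskip\noindent\textbf{Case 2.} Suppose that $\mu(A_\infty)>0$.

Here we recentre the prices and take a limit. Fix $\theta$ with
$0<\theta<\mu(A_\infty)$. Let $m_i$ be the largest multiple of $d$ with
$\mu(A_{i,m_i})\ge\theta$; it exists because $0\le p_i\le i$. For every $k$ we
have $\lim_i\mu(A_{i,k})\ge\mu(A_\infty)>\theta$, so $m_i\to\infty$. By weak
compactness and diagonalisation, there is a subsequence of rounds along which
\[
\one_{A_{i,m_i+k}}\to a_k\quad\text{and}\quad\one_{B_{i,m_i+k}}\to b_k
\quad\text{weakly in $L^2(\Omega,\mu)$, for every $k\in\Z$}.
\]
We take $a_k$ and $b_k$ to be Borel. Weak limits preserve linear inequalities,
so $0\le a_{k+1}\le a_k\le\one_A$ and $0\le b_{k+1}\le b_k\le\one_B$ a.e.
Moreover, $s_{m_i+k}=s_k$, and $m_i+k\ge0$ for large $i$. Hence \eqref{eq:1}
and \eqref{eq:2} give, for every $k\in\Z$ and a.e.\ $x\in\Omega$,
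\begin{gather}
b_k(s_k.x)-b_{k+1}(s_k.x)\le a_k(x)-a_{k+1}(x),\label{eq:length}\\
b_k(s_k.x)\ge a_k(x)\quad\text{if }s_k.x\in B.\label{eq:end}
\end{gather}

\begin{claim}\label{cl:tight}
Almost everywhere, $a_k,b_k\to0$ as $k\to\infty$, while $a_k\to\one_A$ and
$b_k\to\one_B$ as $k\to-\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\alpha_k:=\int_Aa_k\dd\mu$ and $\beta_k:=\int_Bb_k\dd\mu$. By
\eqref{eq:3}, the continuity of $\Phi$ and the choice of $m_i$,
\[
\Phi(\alpha_{k+d})\le\beta_k\le\alpha_k\qquad\text{and}\qquad
\alpha_d\le\theta\le\alpha_0.
\]
The sequence $(\alpha_k)$ is non-increasing. Each of its limits $\alpha$ at
$\pm\infty$ satisfies $\Phi(\alpha)\le\alpha$, and so is $0$ or $1$. As
$0<\theta<1$, the limit is $0$ at $+\infty$ and $1$ at $-\infty$. Since
$\Phi(1)=1$ by continuity, $(\beta_k)$ has the same limits. The claim follows
because $a_k$ and $b_k$ are monotone in $k$.
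\end{proof}

Consider the (possibly empty) intervals
\[
I_k(x):=\bigl(a_{k+1}(x),\,a_k(x)\bigr],\qquad
J_k(y):=\bigl(b_{k+1}(y),\,b_k(y)\bigr].
\]
By Claim~\ref{cl:tight}, for a.e.\ $x\in A$ the intervals $I_k(x)$, $k\in\Z$,
partition $(0,1)$ or $(0,1]$. For a.e.\ $x\notin A$ they are all empty. The
same is true of the $J_k(y)$, with $B$ in place of $A$.

\begin{claim}\label{cl:equal}
For every $k\in\Z$ and a.e.\ $x\in\Omega$, we have $J_k(s_k.x)=I_k(x)$.
\end{claim}

\begin{proof}[Proof of Claim]
Give an interval $I\subseteq(0,1]$ of length $\ell$ and right endpoint $r$ the
weight
\[
w(I):=\int_I(1-t)\dd t=\ell(1-r)+\ell^2/2.
\]
This is strictly increasing in $\ell$ and, if $\ell>0$, strictly decreasing
in $r$. By \eqref{eq:length} and \eqref{eq:end}, either $J_k(s_k.x)$ is empty,
or it is no longer than $I_k(x)$ and its right endpoint is no smaller. In both
cases
\begin{equation}\label{eq:w}
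w(J_k(s_k.x))\le w(I_k(x)),
\end{equation}
with equality only if the two intervals coincide. On the other hand, $(0,1]$
has weight $1/2$ and $\mu$ is invariant, so
\[
\sum_{k\in\Z}\int_\Omega w(J_k(s_k.x))\dd\mu(x)=\frac{\mu(B)}2=\frac{\mu(A)}2
=\sum_{k\in\Z}\int_\Omega w(I_k(x))\dd\mu(x).
\]
Thus \eqref{eq:w} is an equality a.e.
\end{proof}

Let $P_k:=\{x:1/2\in I_k(x)\}$. Up to null sets, these Borel sets partition
$A$, and by Claim~\ref{cl:equal} their images $s_k.P_k=\{y:1/2\in J_k(y)\}$
partition $B$. This proves Theorem~\ref{th:Hall}.\qed

\subsection{Completing the proof of Theorem~\ref{th:main}}

In both parts the stated conditions are clearly necessary, so we prove that
they are sufficient.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
After deleting null sets and rescaling $\mu$, we may assume that $A$ and $B$
are Borel sets of measure $1$. Take a finite symmetric $T\subseteq\Gamma$ with
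$A\subseteq T.B$ and $B\subseteq T.A$ a.e. Put $\eta:=1/(2|T|+1)$, and let $R$
be $\eta$-expanding for $A$. By enlarging $R$, we may assume that it is
symmetric. We check \eqref{eq:Hall} for
\[
S:=TR,\qquad\Phi(u):=\min\bigl(2u,\,(1+u)/2\bigr).
\]
Let $U\subseteq A$ be Borel and let $u:=\mu(U)$.

If $u\le\eta$, then \eqref{eq:exp} gives
$\mu(R.U\cap A)\ge(1-\eta)u/\eta=2|T|u$. Hence $\mu(S.U\cap B)\ge2u$
by~\eqref{eq:pig}.

If $u>\eta$, let $V:=A\setminus R.U$. As $R$ is symmetric, $R.V$ misses $U$, so
$\mu(R.V\cap A)\le1-u<1-\eta$. Applying \eqref{eq:exp} to $V$, we get
$\mu(V)\le\eta(1-u)$. Since $B\setminus S.U\subseteq T.V$ a.e., it follows that
$\mu(B\setminus S.U)\le|T|\eta(1-u)\le(1-u)/2$.

So \eqref{eq:Hall} holds and Theorem~\ref{th:Hall} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
We treat the null set in the standard way, as in~\cite{GMP}. The given
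equidecomposition shows that $A$ and $B$ cover each other. By Part~(i), there
is a Borel equidecomposition between conull subsets of $A$ and $B$. Let $N_0$
be a Borel null set containing all the points of $A$ and $B$ that it omits. Let
$\Lambda$ be the countable group generated by the elements used in the two
equidecompositions. Then $N:=\Lambda.N_0$ is a $\Lambda$-invariant Borel null
set. The given equidecomposition therefore takes $A\cap N$ onto $B\cap N$, and
the Borel one takes $A\setminus N$ onto $B\setminus N$. Together, these
restrictions form an equidecomposition in which every piece is null or Borel.
\end{proof}

\section{Proof of Theorem~\ref{th:Rn}}\label{se:Rn}

In this section $n\ge3$, $\Gamma$ is the group of orientation-preserving
isometries of $\R^n$, and $\mu$ is Lebesgue measure. Note that a member of
$\CU$ covers every bounded set.

\subsection{Expansion from two spherical averages}

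\begin{prop}\label{pr:exp}
Every measurable $A\in\CU$ is a domain of expansion.
\end{prop}

\begin{proof}
Clearly $0<\mu(A)<\infty$. Take an open ball, of radius $\rho/2$ say, that
contains the closure $\overline A$. Choose points $z_1,z_2$ at distance
$5\rho/2$ from its centre and at distance $\rho$ from each other. Then
\begin{equation}\label{eq:shell}
2\rho<\|x-z_j\|<3\rho\quad\text{for }x\in\overline A\text{ and }j=1,2.
\end{equation}
Let $(E_jf)(x)$ be the mean of $f$ over the sphere through $x$ with centre
$z_j$. Each $E_j$ is an orthogonal projection in $L^2(\R^n)$.

\begin{claim}\label{cl:kernel}
There is $c>0$ such that, for every measurable $U\subseteq A$, the function
$E_2E_1\one_U$ is at most $\mu(U)/c$ a.e.\ on $\R^n$ and at least $c\,\mu(U)$
a.e.\ on $A$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $y\ne z_2$ and put $r_2:=\|y-z_2\|$. Let $\xi$ be a uniform random point of
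the sphere through $y$ with centre $z_2$. The cosine $t$ of the angle between
$\xi-z_2$ and $z_1-z_2$ has density proportional to $(1-t^2)^{(n-3)/2}$ on
$(-1,1)$. The distance $r_1$ from $\xi$ to $z_1$ satisfies
\begin{equation}\label{eq:cos}
r_1^2=r_2^2+\rho^2-2\rho r_2t,
\end{equation}
so $|\mathrm dt/\mathrm dr_1|=r_1/(\rho r_2)$. Polar coordinates about $z_1$
now give $(E_2E_1\one_U)(y)=\int_UK(x,y)\dd x$, where
\[
K(x,y):=\begin{cases}
\dfrac{\kappa\,(1-t^2)^{(n-3)/2}}{r_2\,r_1^{\,n-2}},
&\text{if }|r_2-\rho|<r_1<r_2+\rho,\\[2ex]
0,&\text{otherwise}.
\end{cases}
\]
Here $r_1=\|x-z_1\|$, the number $t$ is determined by \eqref{eq:cos}, and
$\kappa>0$ depends only on $n$ and $\rho$.

If $x\in A$ and $K(x,y)\ne0$, then $r_1>2\rho$ and $r_2>r_1-\rho>\rho$. As
$n\ge3$, this gives $K(x,y)\le\kappa\rho^{1-n}$. If $x,y\in\overline A$, then
the first line of the definition applies by \eqref{eq:shell}. So $K$ is
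continuous and positive on the compact set $\overline A\times\overline A$, and
hence bounded away from zero there.
\end{proof}

Let $D$ be the ball of radius $4\rho$ about $z_2$. Fix a finite symmetric set
$T\subseteq\Gamma$ that contains the identity and satisfies $D\subseteq T.A$.
Given $\eta>0$, put $u_0:=c\eta/(2|T|)$ and choose $\eps>0$ so small that
\begin{equation}\label{eq:eps}
4\eps^2|T|\le\eta\qquad\text{and}\qquad\eps^2\le c^2u_0\,\eta\,\mu(A).
\end{equation}

Take a high power of the multiset $Q$ from Theorem~\ref{th:gap} and let it act
by rotations about $z_j$. Applying that theorem on each sphere with centre
$z_j$, we obtain a multiset $Q_j$ with $\|M_{Q_j}-E_j\|\le\eps/2$ in the
operator norm on $L^2(\R^n)$. All these operators are contractions, so
$R:=Q_2Q_1$ satisfies $\|M_R-E_2E_1\|\le\eps$. Also, $R.A\subseteq D$ by
\eqref{eq:shell}. We show that $TR$ is $\eta$-expanding for $A$.

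Let $U\subseteq A$ have measure $u>0$, and put $W:=R.U\subseteq D$. The
function $g:=M_R\one_U$ vanishes outside $W$ and has integral $u$. The function
$h:=E_2E_1\one_U$ satisfies $\|g-h\|_2\le\eps\sqrt u$.

Suppose that $u\ge u_0$. On $A\setminus W$ we have $g=0$ and $h\ge cu$, so
$c^2u^2\mu(A\setminus W)\le\eps^2u$. By \eqref{eq:eps},
\[
\mu(A\setminus TR.U)\le\mu(A\setminus W)\le\eta\,\mu(A).
\]

Suppose that $u<u_0$. The bound $h\le u/c$ and the Cauchy--Schwarz inequality
give
\[
u=\int_Wg\dd\mu\le\frac{u\,\mu(W)}c+\eps\sqrt{u\,\mu(W)}.
\]
One of the two terms on the right is at least $u/2$, so
$\mu(W)\ge\min(c/2,\,u/(4\eps^2))$. By \eqref{eq:pig} and \eqref{eq:eps},
\[
\mu(TR.U\cap A)\ge\frac{\mu(W)}{|T|}
\ge\min\Bigl(\frac{u_0}\eta,\,\frac u\eta\Bigr)=\frac u\eta.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:Rn}}

If $B$ is measurably equidecomposable to $A$, then $B$ is bounded and
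measurable, has the same measure as $A$, and covers $A$. In particular,
$B\in\CU$.

Conversely, let $B\in\CU$ be measurable with $\mu(B)=\mu(A)$. By
Proposition~\ref{pr:exp} and Theorem~\ref{th:main}(ii), it is enough to
equidecompose $A$ and $B$ with arbitrary pieces. For this we use the counting
argument behind the classical cancellation law (see~\cite{TW}).

Let $D$ be a ball containing $A\cup B$, and let $T\subseteq\Gamma$ be a finite
symmetric set with $D\subseteq T.A\cap T.B$. Choose $|T|$ disjoint balls inside
$D$. By Theorem~\ref{th:BT}, $D$ is equidecomposable to each of them. Let $H$
be the finite set of all isometries used. Every finite $X\subseteq A$ then
satisfies $|H.X\cap D|\ge|T|\,|X|$, and so $|TH.X\cap B|\ge|X|$
by~\eqref{eq:pig}. Hall's theorem gives an injection $A\to B$ that moves each
point by an element of $TH$. Thus $A$ is equidecomposable to a subset of $B$.
The same holds with $A$ and $B$ exchanged, and the
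Banach--Schr\"oder--Bernstein theorem finishes the proof.\qed

\section{Concluding remarks}\label{se:end}

The proof of Proposition~\ref{pr:exp} also works for $\mathbb S^{n-1}$ and for
the hyperbolic space $\mathbb H^n$ when $n\ge3$. On the sphere, replace
$E_2E_1$ by the global mean and $D$ by the whole space; then
Claim~\ref{cl:kernel} is trivial. In $\mathbb H^n$, replace \eqref{eq:cos} by
the hyperbolic law of cosines; the denominator of $K$ becomes
$\sinh r_2\,(\sinh r_1)^{n-2}$. The paper~\cite{GMP} also applies
Theorem~\ref{th:main} to $\mathbb H^2$ and to two affine actions in the plane.
Expansion for these actions rests on other spectral gap theorems, and we have
not revisited it.

Theorem~\ref{th:Hall} applies to any graphing of bounded degree with a Borel
bipartition $(A,B)$ into sets of equal measure. Indeed, its edges are generated
by finitely many measure-preserving involutions of $A\sqcup B$, and
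$S.U\cap B$ is then the neighbourhood of $U$. Consequently, the regular
graphings of Laczkovich~\cite{L88} and Kun~\cite{K}, which have no measurable
perfect matching, show that the theorem fails for $\Phi(u)=u$.

The method of Lyons and Nazarov gives something that ours does not, namely an
explicit sequence of matchings that converges exponentially fast.
Theorems~\ref{th:Rn} and~\ref{th:main} do not require this.

\end{document}
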